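\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\PDO}{$\Psi$DO}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Sharp stability in fan-beam coordinates]{Sharp stability estimates for the geodesic ray transform in fan-beam coordinates}
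\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided estimates, with a gain of exactly half a derivative, for the geodesic X-ray transform of tensor fields of any order on any simple manifold. They hold on a whole Sobolev scale, and the geodesics are parameterized by points and directions on the boundary itself. The ordinary Sobolev norm of the data always gives stability, but it gives a two-sided estimate only in dimension two. We deduce that the fan-beam normal operator is an isomorphism of $C^\infty(M)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ which is \emph{simple}: it has a strictly convex boundary, no trapped geodesics and no conjugate points. Put $\mu=\langle v,\nu\rangle$ on $\p SM$, where $\nu$ is the inner unit normal. Each $(x,v)$ in $\p_-SM=\{\mu\ge0\}$ launches a geodesic $\gamma$ of length $\tau(x,v)$. This is the \emph{fan-beam} parameterization. The ray transform of a symmetric $m$-tensor field $f$, with a weight $\kappa\in C^\infty(SM)$, is
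\[
I_{m,\kappa}f(x,v)=\int_0^{\tau(x,v)}\kappa(\gamma,\dot\gamma)\,f_{i_1\dots i_m}(\gamma)\,\dot\gamma^{i_1}\cdots\dot\gamma^{i_m}\,\d t .
\]
We abbreviate $I_{m,1}$ to $I_m$. The adjoint $I_{m,\kappa}^*$ refers to the measure $\mu\,\d\Sigma^{2n-2}$, where $\d\Sigma^{2n-2}$ is the volume form of $\p SM$.

Let $D$ be the symmetrized covariant derivative. The potential fields $D\omega$, with $\omega\in H^1_0$, lie in $\Ker I_m$, and $I_m$ is \emph{s-injective} if they exhaust it. We denote by $f^\sol$ and $f^\perp$ the $L^2$ projections of $f$ onto the orthogonal complements of the potential fields and of $\Ker I_m$, respectively. They coincide when $I_m$ is s-injective. This is known for $m\le1$, in non-positive curvature (see \cite{Sh} for both), and for $n=2$ \cite{PSU}.

Our aim is to compare the norms of $f^\perp$ and $I_mf$ in the fan-beam parameterization with no loss of derivatives. The difficulty comes from the short geodesics close to $S\p M$. We begin with the earlier work, writing $\asymp$ for inequality in both directions up to constants.

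For the Euclidean metric in parallel beam coordinates, $\|f^\sol\|_{L^2}\asymp\|I_mf\|_{H^{1/2}}$ is proved in \cite{Na} for $m=0$ and in \cite{BS} for all $m$. Starting from the normal operator estimates of \cite{SU,St}, Assylbekov and Stefanov \cite{AS} proved
\begin{equation}\label{AS}
\|f^\sol\|_{L^2}\asymp\|I_mf\|_{H^{1/2}_\Gamma},\qquad m=0,1,2,
\end{equation}
on simple manifolds with $I_m$ s-injective. Their norm is taken on the incoming boundary of a larger manifold. They showed that some of the derivatives may be left out of it, and asked for a version on $\p_-SM$ itself. In non-positive curvature, Paternain and Salo \cite{PS} obtained the one-sided estimate
\begin{equation}\label{PS}
\|f^\sol\|_{L^2}\le C\|I_mf\|_{H^{1/2}_T},\qquad f\in H^1,\quad m\ge0,
\end{equation}
with control of $C$. Here $H^{1/2}_T$ uses only horizontal derivatives along $\p M$. (The norm has to be read as that of the extension by zero to $\p SM$, see Example~\ref{ex4}.) They pointed out three things that remained to be done: to remove the curvature assumption, to prove the reverse inequality, and to allow conjugate points, where the method of \cite{UV,SUV} loses half a derivative.

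Sharp fan-beam estimates of all orders were known on disks. For simple geodesic disks of constant curvature, Monard \cite{Mo} introduced the Zernike scale $\tH^s$, showed that $I_0$ gains exactly half a derivative on it, and proved that
\begin{equation}\label{Mo}
I_0^*\mu^{-1}I_0:\tH^s\to\tH^{s+1}
\end{equation}
is an isomorphism. Attenuated transforms on the Euclidean disk are studied in \cite{MNP2,BN}; see also the survey \cite{Mo2}. Mazzeo and Monard \cite{MM} conjectured that $I_0^*\mathbf t^{-2\beta-1}I_0\rho^\beta$ is an isomorphism of $C^\infty(M)$ for every simple manifold and every $\beta>-1$, where $\rho$ and $\mathbf t$ are suitable defining functions of $\p M$ and $S\p M$. This is known for $\beta=-1/2$ \cite{MNP} and on disks of constant curvature \cite{MMZ}.

We now describe our spaces. Let $\rho$ be a defining function of $\p M$, equal to the distance near $\p M$. Then
\[
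\hat M=\{(x,z)\in M\times\R^2:\ |z|^2=\rho(x)\}
\]
is a closed manifold, and functions on $M$ are the functions on $\hat M$ invariant under rotations of $z$. We let $\tH^s$ be the invariant part of $H^s(\hat M)$, and use it componentwise for tensors. One has $\tH^0=L^2(M)$, and $\tH^s$ agrees with $H^s$ in the interior. On a disk this is the Zernike scale; the link between Zernike polynomials and harmonics on $S^3$ is classical.

Let $\cV=\{V_j\}$ be a finite family of real vector fields on $SM$, and let $X$ be the geodesic vector field. The fields $V_j^\p=\mu V_j-(V_j\rho)X$ are tangent to $\p SM$. Set
\[
H^1_\cV=\{u\in L^2(\p SM):\ V_j^\p u\in L^2\text{ for all }j\},\qquad H^{1/2}_\cV=[L^2,H^1_\cV]_{1/2}.
\]
If $\cV$ spans $T(SM)$, the last space does not depend on $\cV$, and we call it $\cH^{1/2}$. Finally, put
\[
\cH^{s+1/2}=(1-\Delta_{\p SM})^{-s/2}\cH^{1/2}\supset H^{s+1/2}(\p SM).
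\]
Unless stated otherwise, $I_mf$ is extended to $\p SM$ as an odd function under the scattering relation. Our main result is the following, in which norms are allowed to be infinite.

\begin{Theorem}\label{thm1}
Let $(M,g)$ be simple, $m\ge0$ and $s\ge0$.

(a) For all symmetric $m$-tensor fields $f\in L^2$,
\[
\|f^\perp\|_{\tH^s}/C\le\|I_mf\|_{\cH^{s+1/2}}\le C\|f^\perp\|_{\tH^s}.
\]
In particular, $\|f^\perp\|_{\tH^s}\le C\|I_mf\|_{H^{s+1/2}(\p SM)}$.

(b) If $n=2$, then also
\[
\|f^\perp\|_{\tH^s}/C\le\|I_mf\|_{H^{s+1/2}(\p SM)}\le C\|f^\perp\|_{\tH^s}.
\]

(c) If $n\ge3$, then $\|I_mf\|_{H^{s+1/2-\eps}(\p SM)}\le C\|f^\perp\|_{\tH^s}$ holds for every $\eps>0$ and fails for $\eps=0$.

For $m=0$, all three statements hold for every $s\in\R$, and for $I_{0,\kappa}$ with $\kappa$ nowhere zero (with $f^\perp\perp\Ker I_{0,\kappa}$).
\end{Theorem}

The case $s=0$, $m\le2$ of (a) contains \eqref{AS}, by Proposition~\ref{pr_half}. We next determine which derivatives of the data are needed. For a geodesic $\gamma$, possibly reduced to a point, let $J_j$ be the Jacobi field whose initial data at the entry point are given by $V_j$. We use the following variant of the non-degeneracy condition of \cite{AS}, for $(x,\xi)\in T^*M\setminus0$:
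\begin{equation}\label{ND}
\text{$\xi(J_j)\ne0$ for some $j$ and some geodesic through $x$ normal to $\xi$.}
\end{equation}

\begin{Theorem}\label{thm2}
Let $(M,g)$ be simple, $m\ge0$, and extend $I_mf$ to $\p SM$ by zero. If \eqref{ND} holds on $T^*M\setminus0$, then
\[
\|f^\perp\|_{L^2}/C\le\|I_mf\|_{H^{1/2}_\cV}\le C\|f^\perp\|_{L^2},\qquad f\in L^2 .
\]
If \eqref{ND} fails at a covector over an interior point, then the first inequality is false.
\end{Theorem}

It follows that \eqref{PS} holds, with $f^\perp$ on the left, for all $f\in L^2$ when there are no focal points, but that it fails on some simple surfaces (Examples~\ref{ex2} and \ref{ex3}). The reverse of \eqref{PS} is true for $n=2$ and false for $n\ge3$ (Example~\ref{ex2} and Section~\ref{sec_fail}).

\begin{Theorem}\label{thm3}
Let $(M,g)$ be simple. Let $N=I_0^*\mu^{-1}I_0$, or let $N=I_{0,\kappa}^*\tau^{-1}I_{0,\kappa}$ with $\kappa$ nowhere zero and $I_{0,\kappa}$ injective. Then $N$ is an isomorphism of $C^\infty(M)$, and
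\[
\|f\|_{\tH^s}\le C_s\|Nf\|_{\tH^{s+1}},\qquad f\in C^\infty(M),\quad s\in\R .
\]
It extends to an isomorphism $\tH^s\to\tH^{s+1}$ if and only if $n=2$.
\end{Theorem}

This extends \eqref{Mo} to all simple surfaces, and proves the case $\beta=0$ of the conjecture of \cite{MM} in all dimensions. Our last result allows conjugate points; see \cite{HU} for an $H^{-1/2}\to L^2$ estimate under assumptions on their type.

\begin{Theorem}\label{thm4}
Let $n\ge3$, and let $(M,g)$ be compact and connected, with strictly convex boundary. If some smooth function on $M$ has positive definite Hessian, then Theorem~\ref{thm1}(a) holds for $s=0$ and all $m$.
\end{Theorem}

In that setting $f^\perp=f^\sol$ for $m\le2$ \cite{UV,SUV}. We do not address s-injectivity on general simple manifolds, nor the other values of $\beta$. Our constants come from compactness arguments and are not explicit.

\section{Preliminaries}

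\subsection{Geodesics near the boundary}
Extend $g$ and $\rho$, and let $M_1=\{\rho>-\eps_1\}$ with $\eps_1$ small. Then $M_1$ is the interior of a simple manifold, and a geodesic of $M_1$ meets $M$ in a segment with transversal ends, in one point, or not at all. We use global coordinates on $M_1$ and extend tensor fields on $M$ by zero. Let $\Gamma_1$ be the manifold of directed geodesics of $M_1$, let $\pi_\Gamma:SM_1\to\Gamma_1$ be the projection, and put $\Gamma=\pi_\Gamma(SM)\cong\p_-SM$. The Liouville measure is $\d\gamma\,\d t$, where $\d\gamma=\mu\,\d\Sigma^{2n-2}$ on $\Gamma$.

\begin{Proposition}\label{pr_fold}
There are real functions $p\in C^\infty(\Gamma_1)$ and $t,a\in C^\infty(SM_1)$ such that $\Gamma=\{p\ge0\}$, $Xt=1$, $a>0$, and
\[
\rho=aq,\qquad q:=p-t^2 .
\]
\end{Proposition}
\begin{proof}
We look for a smooth positive multiple $q$ of $\rho$ with $X^2q=-2$. Along each geodesic $q$ is then a quadratic polynomial, and we require it to have no real roots if the geodesic misses $M$. Such a $q$ exists near any given geodesic. This is clear if the geodesic misses $M$. It follows from the implicit function theorem if the geodesic crosses $\p M$, and from the Malgrange preparation theorem \cite[Theorem~7.5.5]{Ho} if it is tangent to $\p M$. The requirements survive patching by a partition of unity on $\Gamma_1$. Now put $t=-Xq/2$ and $p=q+t^2$.
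\end{proof}

Thus $(\gamma,t)$ are coordinates on $SM_1$, and $X=\p_t$. We have $\d p\ne0$ on $\p\Gamma$, since $\d\rho=a\,\d p$ at $p=t=0$. Also
\begin{equation}\label{Xrho}
X\rho=(Xa)q-2at .
\end{equation}
On $\p SM$ put $r=-t$. Then $p=r^2$ and $\mu=2ar$, the scattering relation is $r\mapsto-r$, and $\tau=2r$ for $r\ge0$. Fix collar coordinates $(y,p)$ near $\p\Gamma$. Then $(y,r)$ are coordinates on $\p SM$ near $S\p M$; this is the fold found by Pestov and Uhlmann \cite{PU}. By Whitney's theorem on even functions, the smooth even and odd functions on $\p SM$ are those of the form $\phi$ and $r\phi$, with $\phi\in C_0^\infty(\Gamma_1)$. For $u$ on $\p SM$, we denote by $u_+$ the function on $\Gamma_1$ which equals $u|_{\p_-SM}$ on $\Gamma$ and vanishes elsewhere.

\subsection{The Sobolev scales}
Let $\cD^k_M$ be the space of operators of order at most $k$ generated by $C^\infty(M_1)$ and the vector fields tangent to $\p M$. Let $Y_1,Y_2,\dots$ be finitely many real generators of those fields. Define $\cD^k_\Gamma$ likewise from $\p\Gamma\subset\Gamma_1$. Put $\p_\rho=\nabla\rho$, cut off $\p_p$ away from $\p\Gamma$, and set
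\begin{gather*}
L_c=\rho\p_\rho^2+c\,\p_\rho,\qquad P_c=p\p_p^2+c\,\p_p,\\
\cA_M=C^\infty(M_1)L_1+\cD^2_M,\qquad\cA_\Gamma=C^\infty(\Gamma_1)P_{1/2}+\cD^2_\Gamma .
\end{gather*}
Since $L_11_M=0$ and $P_{1/2}p_+^{1/2}=0$ near the boundaries, $\cA_M$ commutes with the extension by zero of smooth functions, and $\cA_\Gamma$ commutes with $u\mapsto u_+$ on smooth odd functions.

Near $z=0$ we have $2\rho\p_\rho=z\cdot\p_z$ and $4L_1=\Delta_z$ on invariant functions. So the elements of $\cD^k_M$ and $\cA_M$ act as differential operators on $\hat M$, of orders $k$ and $2$. The symmetric operator
\[
\Delta_M=-\p_\rho^*\rho\,\p_\rho-\sum Y_i^*Y_i\in L_1+\cD^2_M
\]
is elliptic there. Whitney's theorem gives $\bigcap\tH^s=C^\infty(M)$. The chain rule and interpolation give $H^s(M)\subset\tH^s$ for $s\ge0$. Similarly, $2p\p_p=r\p_r$ and $4P_{1/2}=\p_r^2$ near $r=0$. So $\cA_\Gamma$ consists of second order operators on $\p SM$ which preserve parity, and it contains an elliptic one.

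The field $V^\p$ projects to $2ar\,\d\pi_\Gamma(V)$. Hence for spanning $\cV$, the $V_j^\p$ generate the same module as $\p_r,r\p_y$ near $r=0$, and all vector fields elsewhere. A \PDO\ of order zero is bounded on $L^2$ and on $H^1_\cV$, therefore on $\cH^{1/2}$. Consequently, \PDO s of order $k$ map $\cH^s$ to $\cH^{s-k}$, smooth functions are dense, and, by using imaginary powers of $1-\Delta_{\p SM}$, the $\cH^s$ form a complex interpolation scale. The scale is invariant under the scattering relation.

Below, a product of two spaces of operators means the span of the compositions.

\begin{Proposition}\label{pr_shift}
Let $\mathcal F$ be a linear space of maps from $C^\infty(M)$ to the smooth odd functions, with $\cA_\Gamma\mathcal F=\mathcal F\cA_M$. If all of them are bounded $\tH^{s_0}\to\cH^{s_1}$, then they are bounded $\tH^{s_0+s}\to\cH^{s_1+s}$ for all $s\in\R$. The same is true with $H$ in place of $\cH$, and for maps in the opposite direction.
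\end{Proposition}
\begin{proof}
To pass from $s$ to $s+2$, apply an elliptic element of $\cA_\Gamma$ to $Ff$ and move it to the right of $F$. To pass to $s-2$, write $f=\Delta_Mf_1+f_2$ by means of an invariant parametrix, which gains two derivatives, and move $\Delta_M$ to the left. Then interpolate. The other cases are identical.
\end{proof}

\subsection{The weighted transform on the extended manifold}
For $w\in C_0^\infty(SM_1)$ let $R_wf(\gamma)=\int wf\,\d t$, $\gamma\in\Gamma_1$, and let $\cR$ be the space of these operators. If $f$ is supported in $M$, then $R_wf=(I_{0,w}f)_+$. The transform of $m$-tensors on $M_1$ is denoted by $R^m$. On compact sets it is a sum of elements of $\cR$ acting on the components.

For integer $k$, let $\Psi^k_\pm$ consist of the classical \PDO s of order $k$ on $M_1$ whose homogeneous terms satisfy $a_l(x,-\xi)=\pm(-1)^la_l(x,\xi)$, where $l$ is the degree. The signs multiply under composition, and a parametrix has the sign of the operator. The class $\Psi_+$ contains the differential operators. Its elements satisfy the transmission condition, so they map $1_M$ to a function whose restriction to $M$ is in $C^\infty(M)$ \cite[Theorem~18.2.15]{Ho}.

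By \cite{SU,FSU}, $R_{w'}^*R_w$ is a classical \PDO\ of order $-1$ with principal symbol
\begin{equation}\label{symbol}
2\pi\int_{S_xM_1}\overline{w'}\,w\;\delta(\xi(v))\,\d v ,
\end{equation}
and its term of degree $-1-j$ has the form $\int_{S^{n-1}}A_j(x,\theta)\delta^{(j)}(\xi\cdot\theta)\,\d\theta$. Thus $R_{w'}^*R_w\in\Psi^{-1}_-$. This parity was first exploited in \cite{MNP}. We also recall that
\begin{equation}\label{half}
R_w:H^s(M_1)\to H^{s+1/2}(\Gamma_1),\qquad R_w^*:H^s(\Gamma_1)\to H^{s+1/2}(M_1),\qquad s\in\R .
\end{equation}
Indeed, the order of $R_w^*R_w$ gives the first bound for $s=-1/2$. Vector fields can be moved through $\cR$ in both directions by lifting them to $SM_1$, and the rest follows by interpolation and duality.

The next proposition replaces the exact intertwining relation which holds on a disk \cite{Mo}. From now on, $\equiv$ means equality modulo $\cR\cD^1_M$.

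\begin{Proposition}\label{pr_comm}
(a) $\cD^1_\Gamma\cR=\cR\cD^1_M$.

(b) There are real $b_{ij},b'_{ij}\in C^\infty(SM_1)$ such that for all $w$ and $c$,
\begin{equation}\label{inter}
P_{c-1/2}R_w\equiv R_{aw}L_c+\sum R_{b_{ij}w}Y_iY_j,\qquad R_{tw}L_c\equiv\sum R_{b'_{ij}w}Y_iY_j .
\end{equation}
At $(x,v)\in S\p M$ one has $\sum b_{ij}Y_i\otimes Y_j=\frac14v\otimes v$. In particular, $\cA_\Gamma\cR=\cR\cA_M$.

All weights produced from $w$ by these relations are supported in $\supp w$.
\end{Proposition}
\begin{proof}
We lift vector fields from $\Gamma_1$ to $SM_1$ so that they annihilate $t$; then they commute with integration in $t$. If a field $V$ on $SM_1$ is tangent to $\p SM$, then $V\rho$ is a multiple of $\rho$. Hence, on functions $f$ of $x$ alone,
\begin{equation}\label{tang}
Vf=\sum c_iY_if,\qquad c_i\in C^\infty(SM_1).
\end{equation}

(a) Let $Z$ be tangent to $\p\Gamma$, so that $Zp=2hp$ with $h\in C^\infty(\Gamma_1)$. Then $V=Z+ht\p_t$ satisfies $Vq=2hq$, and $ZR_wf=\int(V+h)(wf)\,\d t$. By \eqref{tang}, $ZR_w\in\cR\cD^1_M$.

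Conversely, let $Y$ be tangent to $\p M$. It suffices to lift $Y$ to a field $\tilde Y$ on $SM_1$ tangent to $\{p=0\}$. Such a lift is a combination of $\p_t$ and of fields tangent to $\p\Gamma$, so that $R_wY\in\cD^1_\Gamma\cR$. The lift can be built locally, in the form $Y_0+hV$ with $Y_0$ an arbitrary lift and $V$ vertical. There is no condition where $p\ne0$.

Let $p=0$ and $t\ne0$. As there are no conjugate points, some normal Jacobi field vanishes at time $t$ and is transversal to $\p M$ at time $0$. So we can take $Vp\ne0$ and solve $\tilde Yp=0$ for $h$.

Let $p=t=0$. Since $X\rho=\d\rho(v)$, formula \eqref{Xrho} shows that we can take $Vt\ne0$. Write $Y_0q=2c_0q$ and $Vq=2c_1q$, and solve $\tilde Yt=(c_0+hc_1)t$ for $h$. Then $\tilde Yp=2(c_0+hc_1)p$.

(b) Let $\tilde\p_\rho$ be a lift of $\p_\rho$. By \eqref{Xrho}, $\p_t+2at\tilde\p_\rho$ is tangent to $\p SM$. So \eqref{tang} and an integration by parts give $R_{tw}\p_\rho=\sum R_{c_iw}Y_i$ modulo $\cR$, with fixed real $c_i$. Composing with $\rho\p_\rho$ on the right yields the second relation in \eqref{inter}.

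For the first relation, we split $w$ by a partition of unity on $\Gamma_1$. Away from $\p\Gamma$, each of $P_{c-1/2}R_w$ and $R_{aw}L_c$ has the form of the sum in \eqref{inter}. For the former this follows from the proof of (a). For the latter, use $a=\rho/p+at^2/p$, the inclusion $\rho L_c\in\cD^2_M$, and the second relation.

Near $\p\Gamma$, the field $W=\p_t+2t\p_p$ annihilates $q$, and $\int W^2F\,\d t=\int(4t^2\p_p^2-2\p_p)F\,\d t$. Since $p=q+t^2$, we get
\[
P_{c-1/2}R_wf=\int\big(q\p_p^2+c\,\p_p+\tfrac14W^2\big)(wf)\,\d t .
\]
The field $\p_p-a\tilde\p_\rho$ is tangent to $\p SM$. So the operator in parentheses is $a(\rho\tilde\p_\rho^2+c\tilde\p_\rho)$ plus a real operator of order two in fields tangent to $\p SM$. Its commutator with $w$ has order one in those fields. Now apply \eqref{tang}. At $q=t=0$, only $\frac14W^2$ contributes to $\sum b_{ij}Y_i\otimes Y_j$, and $W=X$ there.
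\end{proof}

\subsection{Mapping properties of the normal operators}
Let $\cG$ be the manifold of triples $(\gamma,t,t')$ with $x=\gamma(t)$ and $x'=\gamma(t')$ in $M_1$. Put $\ell=t'-t$, $q'=p-t'^2$ and $\cG_M=\{q\ge0,\ q'\ge0\}$. Define $N_b$ by
\begin{equation}\label{Nb}
\int_M(N_bf)\,h\,\d x=\int_{\cG_M}\frac b{2\sqrt p}\,f(x')h(x)\,\d\gamma\,\d t\,\d t' ,
\end{equation}
where $\d x$ is the Riemannian measure. For example, $I_{0,w}^*\tau^{-1}I_{0,w}=N_b$ with $b=\overline{w(\gamma,t)}w(\gamma,t')$. Let $\cN$ be the set of all $N_b$ with
\[
b=b_0+b_1\,tt'/p,\qquad b_0,b_1\in C^\infty(\cG).
\]
We say that an operator has \emph{order} $k$ if it is bounded $\tH^s\to\tH^{s-k}$ for all $s$.

\begin{Proposition}\label{pr_N}
Let $\eps>0$.

(a) Every element of $\cN$ has order $-1+\eps$.

(b) If $b$ is smooth and $Y$ is tangent to $\p M$, then $[N_b,Y]$ and $N_{\ell b}Y$ belong to $\cN$.

(c) $I_{0,w}:\tH^s\to H^{s+1/2-\eps}(\p SM)$ is bounded for all $s$.
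\end{Proposition}
\begin{proof}
By simplicity, $x'=\exp_x(\ell v)$ gives polar coordinates around the diagonal of $M_1\times M_1$. So for any vector field $Y$, the fields $Y_x+Y_{x'}$, $\ell Y_x$ and $\ell Y_{x'}$ lift to smooth fields $V$ on $\cG$. We have
\begin{equation}\label{Vp0}
Vp=Vq+2tVt=Vq'+2t'Vt' .
\end{equation}
If $Y$ is tangent to $\p M$, then $Vq$ and $Vq'$ are multiples of $q$ and $q'$. Hence $Vp|_{p=0}$ is divisible by $t$ and by $t'$. Inserting this back in \eqref{Vp0}, and writing parentheses for ideals in $C^\infty(\cG)$, we obtain
\begin{equation}\label{Vp}
Vp\in(p,tt'),\qquad Vt,\,Vt'\in(p,t,t').
\end{equation}

To prove (b), replace $f(x')h(x)$ in \eqref{Nb} by its derivative along $V=Y_x+Y_{x'}$ or $V=\ell Y_{x'}$, and integrate by parts over $\{p\ge p_0\}$. The faces $q=0$ and $q'=0$ give no contribution, and that of $p=p_0$ tends to zero with $p_0$. The new amplitude is, up to sign, $Vb+b\operatorname{div}V-bVp/(2p)$. It has the required form by \eqref{Vp}.

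For (a), we first show that $N_b$ has order $0$. The closed manifold
\[
\{(\gamma,t,z)\in\Gamma\times\R\times\R^2:\ t^2+|z|^2=p(\gamma)\}
\]
fibers over $\hat M$ through $(\gamma,t,z)\mapsto(\gamma(t),\sqrt a\,z)$, with fibers $S_xM$. The group $SO(3)$ acts on it by rotating $(t,z)$. For $O\in SO(3)$, let $t_O$ be the first component of $O(t,z)$. Then
\[
\int F(t_O)\,\d O=\frac1{2\sqrt p}\int_{-\sqrt p}^{\sqrt p}F(t')\,\d t',\qquad
\int F(t_O)\operatorname{tr}O\,\d O=\frac1{2\sqrt p}\int_{-\sqrt p}^{\sqrt p}\frac{tt'}pF(t')\,\d t' .
\]
Indeed, both sides express the projection of $F$ onto the spherical harmonics of degree $0$, respectively one third of its projection onto those of degree $1$. So $N_b$ is an integral over $SO(3)$ of compositions of a pull-back by a fibration, a diffeomorphism, a smooth multiplier and a fiber integration. All of these are bounded on every $H^s$.

Next, the kernel of $N_b$ is the sum, over the two orientations of the geodesic, of $c\,b\,p^{-1/2}|\ell|^{1-n}$ with $c\in C^\infty(\cG)$. Let $N^h$ be the part where $|\ell|\asymp h$, in a smooth dyadic decomposition. On $\cG_M$ we have $|\ell|\le2\sqrt p$, and $\sqrt\rho+|\d\rho(v)|\le C\sqrt p$ by \eqref{Xrho}. Schur's test gives
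\[
\|N^h\|_{L^2\to L^2}\le C\sup_x\int_{S_xM}\min(1,hp^{-1/2})\,\d v\le C_\eps h^{1-\eps}.
\]
The gradient on $\hat M$ is controlled by the derivatives $\nabla'=Y_i$ and $\nabla'=\sqrt\rho\,\p_\rho$. Acting in $x$, they satisfy
\[
|\nabla'p|\le Cp/|\ell|,\quad|\nabla't|+|\nabla't'|\le C\sqrt p/|\ell|,\quad|\nabla'\ell|\le C,\quad|\nabla'c|\le C/|\ell|
\]
on $\cG_M$, for any smooth $c$. For $Y_i$, use \eqref{Vp}. For $\sqrt\rho\,\p_\rho$, use $\sqrt\rho\le C\sqrt p$, and note that the last expression in \eqref{Vp0} is $O(\sqrt p)$ when $V=\ell(\p_\rho)_x$. Thus a derivative multiplies the bound on the kernel by $C/h$, and $\|N^h\|_{L^2\to\tH^1}\le Ch^{-\eps}$. Interpolating and summing in $h$, we find that $N_b:L^2\to\tH^{1-2\eps}$ is bounded. Interpolation with the bounds $\tH^k\to\tH^k$, $k\to\pm\infty$, proves (a).

Finally, $\d\gamma/\sqrt p\asymp\d\Sigma^{2n-2}$, so (a) gives $\|I_{0,w}f\|_{L^2}\le C\|f\|_{\tH^{-1/2+\eps}}$. Propositions~\ref{pr_shift} and \ref{pr_comm} now imply (c).
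\end{proof}

\section{The spaces $\cH^{1/2}$ and $H^{1/2}_\cV$}

The change of variable $p=r^2$ is singular, but it respects half a derivative.

\begin{Proposition}\label{pr_half}
If $u$ is odd, or is supported in $\p_-SM$, then $\|u\|_{\cH^{1/2}}\asymp\|u_+\|_{H^{1/2}(\Gamma_1)}$. Moreover, $\|\phi\circ\pi_\Gamma\|_{\cH^{1/2}}\le C\|\phi\|_{H^{1/2}(\Gamma_1)}$.
\end{Proposition}
\begin{proof}
We may assume that the functions have small supports near $\p\Gamma$, and use homogeneous norms. The domain of $(-\p_r^2+r^2)^{1/4}$ is $H^{1/2}(\R)\cap L^2(|r|\,\d r)$, see \cite[\S25]{Shu}, with norm equivalent to $\||\p_r|^{1/2}h\|+\||r|^{1/2}h\|$. Taking the Fourier transform in $y$ and rescaling $r$, we get
\begin{equation}\label{Grushin}
\|u\|_{\cH^{1/2}}\asymp\big\||\p_r|^{1/2}u\big\|_{L^2}+\big\||r|^{1/2}|\p_y|^{1/2}u\big\|_{L^2}.
\end{equation}
Since $\d p=2r\,\d r$, the last term corresponds to the $L^2(\Gamma)$ norm of half a $y$-derivative. It remains to compare $|\p_r|^{1/2}$ with $|\p_p|^{1/2}$ for fixed $y$.

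For $h$ on $\R_+$, put $[h]^2=\iint_{\R_+^2}|h(r)-h(r')|^2(r-r')^{-2}\,\d r\,\d r'$. The squared $\dot H^{1/2}(\R)$ norm of the even extension of $h$ is comparable to $[h]^2$, and that of any extension is at least $[h]^2/C$. For the odd and the zero extensions it is comparable to $[h]^2+\int|h|^2\,\d r/r$. The measure $\d r/r$ is only doubled by passing to $p$. Let $k(p)=h(\sqrt p)$, and let $\Theta(x)=\int|h(e^xr)-h(r)|^2\,\d r/r$. Then
\[
[h]^2=\int_\R\frac{\Theta(x)\,\d x}{4\sinh^2(x/2)},\qquad[k]^2=\int_\R\frac{\Theta(x)\,\d x}{\sinh^2x}.
\]
As $\Theta(2x)\le4\Theta(x)$, we have $[k]^2\le[h]^2\le2[k]^2$. Both claims follow.
\end{proof}

\begin{example}\label{ex1}
If $\cV$ spans $T(SM)$, then \eqref{ND} holds. By Proposition~\ref{pr_half}, the elements of $H^{1/2}_\cV$ supported in $\p_-SM$ form the space $H^{1/2}_\Gamma$ of \cite{AS}. So that space does have a fan-beam description.
\end{example}

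\begin{example}\label{ex2}
Let $\cV$ consist of horizontal fields spanning the horizontal bundle. The $V_j^\p$ are then components of the operator $T$ in the boundary term of the Pestov identity \cite{PS}. They are horizontal and tangent to $\p SM$, so $\|u\|_{H^{1/2}_\cV}\le C\|u\|_{H^{1/2}_T}$. They span all such fields where $\mu\ne0$. If $n=2$, they do so everywhere, and the two norms are equivalent.

The $J_j$ span the Jacobi fields with $J'=0$ at the entry point. So \eqref{ND} holds if no nontrivial such field has a zero. This is the case when there are no focal points, and in particular in non-positive curvature. Over $x\in\p M$, condition \eqref{ND} always holds, since one can take a geodesic entering at $x$. For this $\cV$, the condition in Theorem~\ref{thm2} is therefore necessary and sufficient.
\end{example}

\begin{example}\label{ex3}
Let $g=\d x^2+c^2\d\theta^2$ with $c=1-x^2$, and put $u=\int_0^xc^{-2}$. Along the geodesic $\theta=0$, the function $J=cu=\frac12x+\frac12(1-x^2)\artanh x$ solves the Jacobi equation. Its derivative $1-x\artanh x$ vanishes at $\pm x_0$ for some $x_0\in(0,1)$.

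By Clairaut's relation, in the coordinates $u$ and $\vartheta=\theta/\eps$ the geodesics are, up to parameterization, the solutions of $\ddot u=\eps^2c^{-3}(\d c/\d u)\dot\vartheta^2$, $\ddot\vartheta=0$. They converge smoothly to straight lines as $\eps\to0$. Hence the disk $u^2+\vartheta^2\le u(x_0)^2$ is simple for small $\eps$. On it, $J'$ vanishes at both ends of the geodesic $\theta=0$, while $J(0)=0$. So for the horizontal fields, \eqref{ND} fails at the covector $\d\theta$ over the center. By Theorem~\ref{thm2}, estimate \eqref{PS} is false on this simple surface.
\end{example}

\section{Proof of the main theorem}

\subsection{Filtered backprojection}
Fix $M'=\{\rho\ge-\eps'\}$ with $0<\eps'<\eps_1$, and the collar $U=\{-\eps'<\rho<0\}\cong\p M\times(-\eps',0)$. Let $\Lambda=(1-\Delta_{\p M})^{1/2}$ act on $U$ in the first factor, componentwise on tensors. Let $\cB$ be the span of the operators $QR_w^*$, where $Q\in\Psi^1_-$ has compactly supported kernel.

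\begin{Proposition}\label{pr_B}
For $B\in\cB$ and smooth odd $u$,
\[
\|(Bu_+)|_M\|_{\tH^s}\le C\|u\|_{\cH^{s+1/2}}\quad(s\in\R),\qquad
\|\Lambda^sBu_+\|_{L^2(U)}\le C\|u\|_{\cH^{s+1/2}}\quad(s\ge0).
\]
\end{Proposition}
\begin{proof}
For $s=0$, both estimates follow from \eqref{half} and Proposition~\ref{pr_half}. Since $[Y_i,Q]\in\Psi^1_-$, the adjoint of Proposition~\ref{pr_comm}(a) gives $\cD^k_M\cB=\cB\cD^k_\Gamma$. This proves the second estimate for integer $s$, and we interpolate.

For the first estimate, we verify the hypotheses of Proposition~\ref{pr_shift}. If $u=2r\phi$, then $u_+=R_{w'}1_M$ for any $w'$ equal to $\phi$ on $SM$. As $QR_w^*R_{w'}\in\Psi^0_+$, we have $(Bu_+)|_M\in C^\infty(M)$.

Next, consider $L_1Q-QL_0=[L_1,Q]+Q\p_\rho\in\Psi^2_-$. In boundary normal coordinates, its principal symbol at $\rho=0$, $\xi'=0$ is
\[
-i\xi_n^2\,\p_{\xi_n}\sigma(Q)+i\xi_n\sigma(Q),
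\]
and this vanishes by Euler's identity. The symbols $\sigma(Y_i)$ generate the ideal of $N^*\p M\setminus0$. So the principal symbol is a combination of them with coefficients of degree one, which can be taken even in $\xi$. Therefore $L_1Q-QL_0\in\Psi^1_-\cD^1_M$.

We have $L_2^*-L_0\in\cD^1_M$ and $P_{3/2}^*-P_{1/2}\in\cD^1_\Gamma$. Taking the adjoint of \eqref{inter} with $c=2$, we conclude that
\[
L_1QR_{aw}^*=QL_0R_{aw}^*=QR_w^*P_{1/2}\qquad\text{modulo }\cD^2_M\cB=\cB\cD^2_\Gamma .
\]
Thus $\cA_M\cB=\cB\cA_\Gamma$, and Proposition~\ref{pr_shift} applies.
\end{proof}

\subsection{Proof of part (a)}
By \eqref{half} and Proposition~\ref{pr_half}, every $I_{0,w}$ is bounded $L^2\to\cH^{1/2}$. By Propositions~\ref{pr_shift} and \ref{pr_comm}, it is bounded $\tH^s\to\cH^{s+1/2}$ for all $s$. Since $I_mf=I_mf^\perp$, this is the second inequality.

We turn to the first one. If $m=0$, extend $\kappa$ and take a parametrix of $R_\kappa^*R_\kappa$ near $M$. It gives $f=B(I_{0,\kappa}f)_++Kf$ on $M$, with $B\in\cB$ and $K$ smoothing. By Proposition~\ref{pr_B} and density, for all $s$ and $k$,
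\begin{equation}\label{apr0}
\|f\|_{\tH^s}\le C\|I_{0,\kappa}f\|_{\cH^{s+1/2}}+C\|f\|_{\tH^{-k}},\qquad f\in\tH^{-k}.
\end{equation}

Let $m\ge1$. We follow the scheme of \cite{SU,St}; the use of a Korn inequality in $U$ comes from \cite{St}. Let $G$ be a properly supported parametrix of $D^*D$, and put $\Pi=\mathrm{Id}-DGD^*$. Then $D^*\Pi$ is smoothing. Let $N_m=(R^m)^*R^m$, and let $A\in\Psi^{-3}_-$ be scalar with principal symbol $|\xi|^{-3}$.

The operator $N_m+DAD^*\in\Psi^{-1}_-$ is elliptic. Indeed, view a tensor as a homogeneous polynomial in $v$. If it is in the kernel of $\sigma(N_m)$, it vanishes on $\xi^\perp$ by \eqref{symbol}. It is then divisible by $\xi(v)$, that is, it lies in the range of $\sigma(D)$, where $\sigma(D^*)$ is injective. Since $N_mD=0$, we have $(N_m+DAD^*)\Pi=N_m$ modulo smoothing operators. Hence $\Pi=QN_m$ modulo smoothing operators, with $Q\in\Psi^1_-$.

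Let $f=f^\sol$, and write $f=h+D\omega$ on $M_1$, where $h=\Pi f$ and $\omega=GD^*f\in H^1$. Put $\cE_s=\|I_mf\|_{\cH^{s+1/2}}+\|f\|_{H^{-1}(M_1)}$. Proposition~\ref{pr_B} gives
\begin{equation}\label{hest}
\|h\|_{\tH^s}+\|\Lambda^sh\|_{L^2(U)}+\|\omega\|_{L^2(M')}\le C\cE_s .
\end{equation}

We use the following theorem of Smith \cite{Sm}. If a first order system $D$ has a constant coefficient principal part whose symbol is injective for all complex $\xi\ne0$, then $\|\omega\|_{H^1}\le C(\|D\omega\|_{L^2}+\|\omega\|_{L^2})$ on smooth bounded domains. It applies here, because $\sigma(D)$ is the multiplication of polynomials by $i\xi(v)$. In $U$ we have $D\omega=-h$, and so $\|\omega\|_{H^1(U)}\le C\cE_0$.

For $s>0$, apply the same inequality to $\Lambda^s(1+\eps\Lambda)^{-s}\omega$. These operators form a bounded family of order $s$ on $\p M$. Commuting them with $D$ and letting $\eps\to0$, we get
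\[
\|\Lambda^s\omega\|_{H^1(U)}\le C\|\Lambda^sh\|_{L^2(U)}+C\|\Lambda^{s-1}\omega\|_{H^1(U)} .
\]
Finitely many iterations bound the left side by $C\cE_s$. By the trace theorem, $\|\omega\|_{H^{s+1/2}(\p M)}\le C\cE_s$.

Inside $M$ we have $D^*D\omega=-D^*\Pi f$, a smoothing operator applied to $f$. The Dirichlet problem for $D^*D$ is elliptic and uniquely solvable \cite[\S3.3]{Sh}. Hence $\|\omega\|_{H^{s+1}(M)}\le C\cE_s$. With \eqref{hest} and $H^s(M)\subset\tH^s$, this gives
\begin{equation}\label{aprm}
\|f\|_{\tH^s}\le C\|I_mf\|_{\cH^{s+1/2}}+C\|f\|_{H^{-1}(M_1)},\qquad f=f^\sol,\quad s\ge0 .
\end{equation}
For $s=0$, the argument after \eqref{hest} also shows, with no use of simplicity, that
\begin{equation}\label{Piest}
\|f\|_{L^2}\le C\|\Pi f\|_{L^2(M')}+C\|f\|_{H^{-1}(M_1)},\qquad f=f^\sol .
\end{equation}
This is trivial for $m=0$, where we put $\Pi=\mathrm{Id}$.

The last terms in \eqref{apr0} and \eqref{aprm} are compact. So the solenoidal elements of the kernel are smooth and form a finite dimensional space. Suppose that the first inequality in (a) is false. Then there are $f_j\perp\Ker I_m$ with $\|f_j\|_{\tH^s}=1$ and $I_mf_j\to0$ in $\cH^{s+1/2}$. By \eqref{apr0} or \eqref{aprm}, a subsequence converges in $\tH^s$. The limit has norm one, lies in the kernel and is orthogonal to it, which is impossible. \qed

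\subsection{Proof of part (b)}
Let $n=2$. By Proposition~\ref{pr_shift}, it suffices to show that each $I_{0,w}$ is bounded $L^2\to H^{1/2}(\p SM)$. This follows from \eqref{half} if $w$ vanishes near $S\p M$. So let all weights be supported near one point $(x_0,v_0)\in S\p M$.

Use boundary normal coordinates, with $Y_1=\p_1$, $Y_2=\rho\p_\rho$ and $\zeta=v^2/v^1$. Integration by parts along geodesics gives $R_wY_1+R_{\zeta w}\p_\rho\in\cR$. Composing this on the right with $Y_2$ and with $\rho Y_1$, we find
\begin{equation}\label{rel2}
R_wY_1Y_2\equiv-R_{\zeta w}L_1,\qquad R_{\rho w}Y_1^2\equiv R_{\zeta^2w}L_1 .
\end{equation}
Also $Y_2^2=\rho L_1$ and $b_{11}(x_0,v_0)=1/4$. Hence \eqref{inter} takes the form
\[
P_{1/2}R_{w/b_{11}}\equiv R_wY_1^2+R_{bw}L_1,\qquad b(x_0,v_0)=4a(x_0,v_0)>0 .
\]
By the Malgrange division theorem \cite[Theorem~7.5.6]{Ho}, there are smooth real functions such that
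\[
b=c_0(x)+c_1(x)\zeta+k(x,\zeta)(\zeta^2+\rho b)
\]
near $(x_0,v_0)$. Replace $w$ by $(1-k\rho)w$ above and use \eqref{rel2}. The result is
\[
P_{1/2}R_{(1-k\rho)w/b_{11}}\equiv R_wE,\qquad E=Y_1^2+c_0L_1-c_1Y_1Y_2 .
\]
Since $c_0(x_0)>0$, the operator $E$ is elliptic on $\hat M$ near $x_0$. Extend it to an invariant elliptic operator on $\hat M$, and let $F$ be an invariant parametrix. Then
\begin{equation}\label{iter}
I_{0,w}f=\p_r^2I_{0,w'}Ff+\sum I_{0,w_j}F_jf ,
\end{equation}
where the $F_j$ have order $-1$, and the new weights are supported in $\supp w$.

Write $\|\cdot\|_{(k)}$ for the norm of $L^2_yH^k_r$. By part (a) and \eqref{Grushin}, $\|I_{0,w}f\|_{(1/2)}\le C\|f\|_{L^2}$ for every $w$. In particular,
\[
\|I_{0,w}f\|_{(-3/2)}\le C\|f\|_{\tH^{-j}}
\]
holds for $j=0$. By \eqref{iter}, it holds for $j=1$, and then for $j=2$. As $\p_y^2R_w\in\cR\cD^2_M$, we obtain $\|\p_y^2I_{0,w}f\|_{(-3/2)}\le C\|f\|_{L^2}$. If $\eta,\varrho$ are dual to $y,r$, then $|\eta|^{1/2}\le\langle\varrho\rangle^{1/2}+\eta^2\langle\varrho\rangle^{-3/2}$. The $H^{1/2}$ bound follows. \qed

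\subsection{Proof of part (c)}\label{sec_fail}
The estimate for $\eps>0$ is Proposition~\ref{pr_N}(c). To disprove it for $\eps=0$, take boundary normal coordinates near $x_0\in\p M$, with $x^n=\rho$ and $g(x_0)$ Euclidean. Since $n\ge3$, the vector $v_0=\p_2$ is tangent to $\p M$. Let $\phi\in C_0^\infty(M^{\rm int})$ be supported near $x_0$, with $\|\phi\|_{L^2}=1$, and put
\[
f_\lambda=e^{i\lambda x^1}\phi(x)\,(\d x^2)^m .
\]
The constants $c,C$ below do not depend on $\phi$, while $\lambda$ is large depending on $\phi$. The map $f\mapsto f^\sol$ is bounded on $H^s(M)$ for $s\ge0$ \cite[\S3.3]{Sh}, is the identity for $m=0$, and differs from $f\mapsto f^\perp$ by a smoothing operator. Hence $\|f_\lambda^\perp\|_{\tH^s}\le C\lambda^s$.

Choose coordinates $y$ on $\p SM$ near $(x_0,v_0)$ in which $\p_{y^1}$ is the horizontal lift of $\p_1$. Let $\chi$ be a cutoff with small support, equal to $1$ near that point. For both the odd and the zero extension,
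\[
\chi I_mf_\lambda(y)=\int e^{i\lambda x^1(\gamma_y(\ell))}b(y,\ell)\,\d\ell,\qquad b\in C_0^\infty .
\]
The geodesics here are short, so $\p_{y^1}x^1(\gamma_y(\ell))\ge3/4$ on $\supp b$. By non-stationary phase in $y$, the Fourier transform of $\chi I_mf_\lambda$ is $O((\lambda+|\eta|)^{-\infty})$ outside $\{\eta_1\ge\lambda/2,\ |\eta|\le C\lambda\}$. Therefore, up to $O(\lambda^{-\infty})$,
\[
\|I_mf_\lambda\|_{H^{s+1/2}}\ge c\lambda^{s+1/2}\|\chi I_mf_\lambda\|_{L^2},\qquad
\|I_mf_\lambda\|_{H^{1/2}_T}\ge c\lambda^{1/2}\|\chi I_mf_\lambda\|_{L^2}.
\]
By \eqref{symbol}, with $\chi$ and $\mu$ evaluated at the entry point of the geodesic through $(x,v)$,
\[
\lim_{\lambda\to\infty}\lambda\|\chi I_mf_\lambda\|^2_{L^2(\p_-SM)}=2\pi\int_M|\phi|^2\int_{S_xM}\frac{\chi^2\,|v^2|^{2m}}\mu\,\delta(v^1)\,\d v\,\d x .
\]
By \eqref{Xrho}, $\mu\le C\sqrt p\le C(\sqrt\rho+|v^n|)$. Moreover, $v^n$ is one of the local coordinates near $v_0$ on the sphere $\{v^1=0\}$. So the inner integral is at least $c\log(1/\rho)$. Moving $\supp\phi$ towards $x_0$ disproves the estimate with $\eps=0$, as well as the reverse of \eqref{PS}. A nowhere zero weight $\kappa$ only inserts the factor $|\kappa|^2$. \qed

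\medskip
The next example shows why the data must be extended to $\p SM$ before the norm is taken.

\begin{example}\label{ex4}
On the Euclidean unit disk, let $f_\eps=(1-|x|^2+\eps^2)^{-1/2}$. Then $I_0f_\eps=2\arctan(\mu/\eps)$. The seminorm $[\,\cdot\,]$ from the proof of Proposition~\ref{pr_half} is dilation invariant and is finite on $\arctan$. So $I_0f_\eps$ stays bounded in the space $H^{1/2}(\p_-SM)$ of restrictions, while $\|f_\eps\|_{L^2}\to\infty$ as $\eps\to0$. Thus there is no stability in the restriction norm, with or without the weight $\mu$, even if all derivatives are used.
\end{example}

\section{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The second inequality follows from \eqref{half}, Proposition~\ref{pr_half} and $\cH^{1/2}\subset H^{1/2}_\cV$.

Assume \eqref{ND}. Let $f=f^\sol$ and $u=R^mf$. Splitting into even and odd parts on $\p SM$, we see that $\d\pi_\Gamma(V_j)$ is given on $\p_-SM\cong\Gamma$ by
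\[
Z_j=Z_j'+p_+^{1/2}Z_j'',
\]
where $Z_j',Z_j''$ are smooth compactly supported fields on $\Gamma_1$. For $\phi\in C_0^\infty(\Gamma_1)$ we have
\[
\int uZ_j\phi\,\d\gamma=\int_{\p SM}I_mf\;V_j^\p(\phi\circ\pi_\Gamma)\,\d\Sigma^{2n-2}.
\]
The form $(u_1,u_2)\mapsto\int u_1V_j^\p u_2$ is bounded on $L^2\times H^1_\cV$ and on $H^1_\cV\times L^2$. Interpolation and Proposition~\ref{pr_half} give
\begin{equation}\label{dual}
\Big|\int uZ_j\phi\,\d\gamma\Big|\le C\|I_mf\|_{H^{1/2}_\cV}\|\phi\|_{H^{1/2}}.
\end{equation}

We now smooth out $Z_j$. Let $\theta_\eps=\psi(p/\eps)p_+^{1/2}$, where $\psi\in C_0^\infty(\R)$ equals $1$ near $0$, and put $Z_j^\eps=Z_j-\theta_\eps Z_j''$. By scaling, $\|\theta_\eps\|_{H^{3/4}(\R)}=O(\eps^{1/4})$. So multiplication by $\theta_\eps$ has norm $O(\eps^{1/4})$ on $H^{1/2}(\Gamma_1)$, and $(Z_j^\eps)^*:H^{-1/2}\to H^{-3/2}$ is bounded uniformly in $\eps$. By \eqref{dual} and \eqref{half},
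\begin{equation}\label{Zu}
\|Z_j^\eps u\|_{H^{-1/2}}\le C\|I_mf\|_{H^{1/2}_\cV}+C\eps^{1/4}\|f\|_{L^2}+C_\eps\|f\|_{H^{-1}(M_1)},
\end{equation}
where $C$ does not depend on $\eps$.

Let $A_\eps=\sum_j(Z_j^\eps R^m)^*Z_j^\eps R^m$. Differentiation under the integral sign and \eqref{symbol} show that $A_\eps$ is a \PDO\ of order one. The quadratic form of its principal symbol on a tensor $\mathsf f$ is
\begin{equation}\label{symA}
2\pi\int_{S_xM_1}\sum_j|\xi(J_j^\eps)|^2\,|\mathsf f(v)|^2\,\delta(\xi(v))\,\d v ,
\end{equation}
where $J_j^\eps$ is a Jacobi field representing $Z_j^\eps$. As $\eps\to0$, this converges locally uniformly to the continuous form defined by the $Z_j$. By \eqref{ND}, for $x\in M$ the limit vanishes only if $\mathsf f$ vanishes on an open subset of $\xi^\perp$, that is, only on the range of $\sigma(D)$. All these forms do vanish on that range. By compactness, there is a $C$ such that $|\xi|\,|\sigma(\Pi)\mathsf f|\le C|\sigma(A_\eps)\mathsf f|$ for all small $\eps$ and all $x$ in a neighborhood of $M$.

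Take $M'$ inside that neighborhood, and a cutoff $\chi$ supported there and equal to $1$ on $M'$. The sharp G\aa rding inequality gives
\[
\|\chi\Pi f\|_{L^2}\le C\|\chi A_\eps f\|_{H^{-1}}+C_\eps\|f\|_{H^{-1/2}(M_1)},
\]
and $\|\chi A_\eps f\|_{H^{-1}}\le C\sum\|Z_j^\eps u\|_{H^{-1/2}}$ by \eqref{half}. Combine this with \eqref{Piest} and \eqref{Zu}, and fix $\eps$ small. We get $\|f\|_{L^2}\le C\|I_mf\|_{H^{1/2}_\cV}+C\|f\|_{H^{-1/2}(M_1)}$. For $f\perp\Ker I_m$, the last term is removed by compactness, as before.

Conversely, let \eqref{ND} fail at $(x_0,\xi_0)$, with $x_0$ interior. Take $f_\lambda=e^{i\lambda\xi_0\cdot x}\phi\,\mathsf f$, where $\mathsf f$ is a constant tensor not vanishing identically on $\xi_0^\perp$, and $\|\phi\|_{L^2}=1$. Given $\eps>0$, let $\supp\phi$ be close enough to $x_0$, and then let $\lambda$ be large. By \eqref{symbol} and \eqref{symA}, $\|I_mf_\lambda\|_{L^2}\le C\lambda^{-1/2}$ and $\|I_mf_\lambda\|_{H^1_\cV}\le\eps\lambda^{1/2}$. So $\|I_mf_\lambda\|_{H^{1/2}_\cV}\le C\eps^{1/2}$. On the other hand, $C\|f_\lambda^\perp\|_{L^2}\ge\|N_mf_\lambda\|_{H^1(M)}\ge1/C$, with $C$ independent of $\eps$.
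\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By reversing the geodesics, we may replace $\mu^{-1}$ in $I_0^*\mu^{-1}I_0$ by the mean of $|\mu|^{-1}$ over the two endpoints. That mean is $e/\tau$ with $0<e\in C^\infty(\Gamma)$. So the first operator is the case $\kappa=\sqrt e$ of the second.

The main point is that $[N,\Delta_M]$ has order $\eps$ for every $\eps>0$. Put $a_0=a|_{t=0}$ near $\Gamma$, so that $a/a_0-1$ is a multiple of $t$. Both relations in \eqref{inter}, the first with $w=\kappa/a_0$, give
\[
R_\kappa\Delta_M\equiv PR_\kappa+\sum R_{c_{ij}\kappa}Y_iY_j ,
\]
with $c_{ij}$ real and $P=P_{1/2}a_0^{-1}$. The measure $\d\gamma/|2r|$ is smooth and even on $\p SM$. With respect to it, $P-P^*$ is a first order operator commuting with $r\mapsto-r$, and hence belongs to $\cD^1_\Gamma$. So we may replace $P$ by its symmetric part. The terms with $P$ then cancel in $(N\Delta_Mf,h)-(Nf,\Delta_Mh)$. Modulo $\cN\cD^1_M+\cD^1_M\cN$, we are left with
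\[
[N,\Delta_M]=\sum\big(N_{k\,c_{ij}(\gamma,t')}Y_iY_j-Y_jY_iN_{k\,c_{ij}(\gamma,t)}\big),\qquad k=\overline{\kappa(\gamma,t)}\kappa(\gamma,t').
\]
By Proposition~\ref{pr_N}, $Y_jY_i$ can be moved to the right with an error of order $\eps$. The difference of the two amplitudes is divisible by $\ell$. Another application of Proposition~\ref{pr_N} proves the claim.

Theorem~\ref{thm1}(a) with $s=-1/2$ gives $(Nf,f)\ge\|f\|^2_{\tH^{-1/2}}/C$. Hence, uniformly in $\vartheta\ge0$,
\begin{equation}\label{coer}
\|f\|_{\tH^{-1/2}}\le C\|(N+\vartheta)f\|_{\tH^{1/2}},\qquad f\in C^\infty(M).
\end{equation}
Apply this to $(1-\Delta_M)^jf$. The commutator $[N,(1-\Delta_M)^j]$ has order $2j-3/2$, so
\[
\|f\|_{\tH^{2j-1/2}}\le C_j\|(N+\vartheta)f\|_{\tH^{2j+1/2}}+C_j\|f\|_{\tH^{2j-1}} .
\]
The last term can be dropped, by the interpolation inequality and \eqref{coer}.

Let $h\in C^\infty(M)$ and $\vartheta>0$. Since $N\ge0$, the equation $(N+\vartheta)f_\vartheta=h$ has a solution in $L^2$. It is smooth, because $N$ has negative order. By the estimates above, $f_\vartheta$ is bounded in every $\tH^s$ as $\vartheta\to0$. A subsequence converges to a smooth solution of $Nf=h$. Thus $N$ is bijective on $C^\infty(M)$, and $N^{-1}:\tH^{s+1}\to\tH^s$ is bounded for $s=2j-1/2$, $j\ge0$. The symmetry of $N^{-1}$ and interpolation give all real $s$.

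If $n=2$, then $N:\tH^s\to\tH^{s+1}$ is bounded, by Theorem~\ref{thm1}(b) for $s$ and for $-s-1$. If $n\ge3$, boundedness for one $s$ would imply it for $s=-1/2$, by symmetry and interpolation. This would contradict Theorem~\ref{thm1}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We use a microlocal form of the layer stripping of \cite{UV}. Let $\varphi$ be the convex function, extended to $M_1$. Its existence rules out trapped geodesics. Propositions~\ref{pr_fold} and \ref{pr_half} and estimate \eqref{Piest} do not need the absence of conjugate points. Neither does \eqref{half}, since $w$ can be split into pieces of small support. It is therefore enough to prove that
\[
\|h\|_{L^2}\le C\cE,\qquad\text{where } h=\Pi f,\quad\cE=\|R^mf\|_{H^{1/2}}+\|f\|_{H^{-1}(M_1)} .
\]
Take the kernel of $G$ supported so close to the diagonal that $\supp h\subset M'$. Note that $R^mh=R^mf$.

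Call a point good if it has a neighborhood $O$ such that $\|h\|_{L^2(O)}\le C\cE$ for all $f$. The other points form a compact set. Suppose that this set is not empty, and let $x_0$ maximize $\varphi$ on it. Along the geodesics through $x_0$ with $\d\varphi(\dot\gamma)=0$ at $x_0$, we have $\varphi>\varphi(x_0)$ at all other times. Let $\psi$ be a cutoff with small support, equal to $1$ near $x_0$. Then let $0\le\alpha\in C_0^\infty(\Gamma_1)$ be equal to $1$ on those geodesics and supported close enough to them.

The function $\alpha R^m(1-\psi)h$ depends only on the values of $h$ on a compact set of good points. Hence $\|\alpha R^m\psi h\|_{H^{1/2}}\le C\cE$, and so $\|Ah\|_{H^1}\le C\cE$ for $A=\psi(R^m)^*\alpha R^m\psi$. The operator $A$ involves only short segments, so it is a \PDO\ of order $-1$. Since $n\ge3$, every hyperplane $\xi^\perp$ at $x_0$ contains a unit vector annihilated by $\d\varphi$. As in the discussion of \eqref{symA}, the kernel of $\sigma(A)$ over $x_0$ is therefore the range of $\sigma(D)$. So the system $(A,D^*)$ is elliptic at $x_0$. As $D^*\Pi$ is smoothing, $x_0$ is good, a contradiction.
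\end{proof}

\end{document}
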